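\documentclass[10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper, twoside=false, vmargin={2cm,3cm}, includehead]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathop{\mathbb{E}}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\renewcommand{\S}{\mathbb{S}}

\title[Pythagorean triples via van der Waerden's theorem]{Pythagorean triples and multiplicative functions via van der Waerden's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
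We give a short combinatorial proof of a theorem of Azevedo and Moreira: finitely many completely multiplicative functions of modulus one are simultaneously close to $1$ on all three entries of a positive proportion of the Pythagorean triples.
The proof uses only van der Waerden's theorem, compactness, and the multiplicativity of the norm $m^2+Dn^2$.
It treats at once all equations $ax^2+by^2=cz^2$ with square coefficients satisfying Rado's condition, and it gives positive lower density where positive upper density was known.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Statement of main results}

Schur \cite{Schur} proved that, however $\N=\{1,2,\dots\}$ is split into finitely many colour classes, one class contains a solution of $x+y=z$. Equations with this property are called \emph{partition regular}, and the linear ones were classified by Rado \cite{Rado}. For $ax+by=cz$ with $a,b,c\in\N$, his condition reads $c\in\{a,b,a+b\}$. In degree two, the following problem of Erd\H{o}s and Graham (see \cite{Graham}) is open.

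\begin{conjecture}\label{conj}
The equation $x^2+y^2=z^2$ is partition regular.
\end{conjecture}

The case of two colours was verified by computer by Heule, Kullmann and Marek \cite{HKM}, and an analytic proof of it recently appeared in \cite{Leng}. For any number of colours, Frantzikinakis, Klurman and Moreira \cite{FKM} showed that any two prescribed variables can be given the same colour.

A natural test for Conjecture~\ref{conj} is to colour the integers by the approximate values of finitely many members of $\M$, the set of completely multiplicative functions from $\N$ to the unit circle $\S^1$. A single function with finite range was treated in \cite[Theorem 1.5]{FKM} (see \cite{AC} for consequences), and finitely many pretentious functions were treated by Frantzikinakis and Mountakis \cite{FM}. Azevedo and Moreira then settled the general case.

\begin{theorem}[{\cite[Theorems 1.2 and 1.4]{AM}}]\label{thm:existence}
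Suppose that $a,b,c\in\N$ are perfect squares with $c\in\{a,b,a+b\}$. For all $f_1,\dots,f_d\in\M$ and every neighbourhood $I$ of $1$ in $\S^1$, there are $x,y,z\in\N$ with $ax^2+by^2=cz^2$ that every $f_j$ maps into $I$.
\end{theorem}

They derive this from their main theorem, \cite[Theorem 1.12]{AM}, which says that such solutions make up a positive proportion of a parametric family. The purpose of this paper is to give a short elementary proof of that theorem, in the slightly stronger form of Theorem~\ref{thm:main} below.

\subsection{Parametrizations}\label{sec:param}

Fix perfect squares $a,b,c\in\N$ with $a=c$ or $a+b=c$; the case $b=c$ follows by exchanging $x$ and $y$. We use the same solutions $(P_x,P_y,P_z)$ of $ax^2+by^2=cz^2$ as \cite{AM}. For $a=c$ they are
\begin{equation}\label{eq:param1}
P_x=(m+\sqrt b\,n)(m-\sqrt b\,n),\qquad P_y=m\cdot 2\sqrt a\,n,\qquad P_z=m^2+bn^2,
\end{equation}
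and for $a+b=c$ they are
\begin{equation}\label{eq:param2}
\begin{aligned}
P_x&=m^2-2bmn-abn^2=(m-bn+\sqrt{bc}\,n)(m-bn-\sqrt{bc}\,n),\\
P_y&=m^2+2amn-abn^2=(m+an+\sqrt{ac}\,n)(m+an-\sqrt{ac}\,n),\\
P_z&=m^2+abn^2.
\end{aligned}
\end{equation}
The parameters range over the cone
$$\Delta:=\{(m,n)\in\Z^2: n>0,\ m-(a+2b)n>0\}.$$
Put $s:=2\sqrt a$. We need only two features of these formulas, common to both cases.
\begin{enumerate}
\item[(P1)] $P_z=m^2+Dn^2$ for some $D\in\N$.
\item[(P2)] Each of $P_x,P_y$ is a product of two linear forms that are positive on $\Delta$, and each of these forms is either $sn$ or $m+\lambda n$ with $\lambda\in\Z$.
\end{enumerate}
The positivity holds because every $\lambda$ that occurs is at least $-(a+2b)$; in \eqref{eq:param2} this follows from $\sqrt{ac},\sqrt{bc}\leq a+b$.

\subsection{Jointly Pythagorean functions}

We write $[N]:=\{1,\dots,N\}$ and $\Delta_N:=\Delta\cap[N]^2$, and $\E_{k\in A}$ stands for the average over a finite set $A$. Finite non-empty sets $\Phi_K\subset\N$ form a \emph{multiplicative F{\o}lner sequence} if $|q\Phi_K\setminus\Phi_K|=o(|\Phi_K|)$ as $K\to\infty$, for each $q\in\N$.

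\begin{theorem}\label{thm:main}
Let $P_x,P_y,P_z$ be as in Section~\ref{sec:param}, let $f_1,\dots,f_d\in\M$, and let $(\Phi_K)$ be any multiplicative F{\o}lner sequence. If $\psi:\S^1\to[0,1]$ is continuous and $\psi(1)>0$, then
\begin{equation}\label{eq:main}
\liminf_{N\to\infty}\E_{(m,n)\in\Delta_N}\ \liminf_{K\to\infty}\E_{k\in\Phi_K}\ \prod_{j=1}^d\ \prod_{P\in\{P_x,P_y,P_z\}}\psi\Big(f_j\big(kP(m,n)\big)\Big)>0.
\end{equation}
\end{theorem}

Taking $\psi$ supported in $I$ gives Theorem~\ref{thm:existence}. Azevedo and Moreira call $f_1,\dots,f_d$ \emph{jointly Pythagorean with respect to $a,b,c$} when \eqref{eq:main} holds for all such $\psi$ with $\limsup$ in $N$, and with the limit in $K$ taken along a subsequence of a particular F{\o}lner sequence. Their main theorem asserts that every finite family in $\M$ has this property, so it is contained in Theorem~\ref{thm:main}. A remark after \cite[Lemma 3.7]{AM} describes an obstruction to replacing their $\limsup$ by $\liminf$. Theorem~\ref{thm:main} shows that the obstruction affects only the method used there.

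\subsection{Main novelties}

The proof in \cite{AM}, the only earlier one that we know of, expands $\psi$ in a Fourier series and separates aperiodic from pretentious functions. The former are handled through the Gowers uniformity theorem of Frantzikinakis and Host \cite{FH}, and the latter through the concentration estimates of \cite{KMPT,FKM2}. Further arguments are needed for Archimedean characters and for slowly drifting phases. We use none of this, and we never distinguish between types of multiplicative function.

Regard $w=(m,n)$ as the element $m+n\sqrt{-D}$ of $\Z[\sqrt{-D}]$, and let $F(w)\in(\S^1)^{2d}$ list the values of the $f_j$ at the ratios $P_x(w)/P_z(w)$ and $P_y(w)/P_z(w)$. The task is to make $F(w)$ close to $1$. Our main observation is that
$$F(uw)\approx F(u)F(w)$$
if $u$ is fixed and each $f_j$ is nearly constant on a long progression through $m$ together with the point $sn$. Van der Waerden's theorem supplies many such $w$. It gives no information about $F(w)$ itself, but none is needed. If $\xi$ is a limit of these values, then the closure of the range of $F$ contains $\xi,\xi^2,\xi^3,\dots$, and hence $\xi^{-1}$. So the unknown value $\xi$ can be cancelled by a fixed multiplier $u$.

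Several ingredients are borrowed. Applying van der Waerden's theorem to the values of a multiplicative character goes back to Brauer \cite{Brauer}, and Dietzel \cite{Dietzel} used Ramsey theory to replace an analytic argument about multiplicative functions at consecutive integers. Lemma~\ref{lem:progressions} is a variant of Brauer's theorem, whose counting version is due to Frankl, Graham and R\"odl \cite{FGR}; we prove it by Varnavides' device \cite{Varnavides} of working inside every progression. The facts that multiplication in $\Z[\sqrt{-D}]$ respects the norm and takes linear forms to linear forms were exploited in \cite[Section 9]{FH}, through K\'atai's orthogonality criterion. Our treatment of the variable $k$ follows the idea of \cite[Lemma 4.1]{AM}. What appears to be new is the argument formed by Lemma~\ref{lem:product} and Proposition~\ref{prop:ratios}.

\section{Background}

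\subsection{Arithmetic progressions}

The following classical theorem is the only result that we quote.

\begin{theorem}[van der Waerden \cite{vdW}]\label{thm:vdW}
For all $\kappa,\ell\in\N$ there is $M\in\N$ such that, for every colouring of $[M]$ with $\kappa$ colours, there are $\alpha,\beta\in[M]$ for which $\{\alpha+h\beta: h\in\Z,\ |h|\leq\ell\}$ is a monochromatic subset of $[M]$.
\end{theorem}

\subsection{Multiplicative functions}

From now on we fix $f_1,\dots,f_d\in\M$ and extend them to the positive rationals by $f_j(p/q):=f_j(p)/f_j(q)$. Together they form a group homomorphism
$$f:=(f_1,\dots,f_d):\Q_{>0}\to(\S^1)^d.$$
Tori are written multiplicatively, with identity $1$ and distance $\|\xi-\eta\|:=\max_j|\xi_j-\eta_j|$. This distance is invariant under multiplication, so $\|\xi\eta-1\|\leq\|\xi-1\|+\|\eta-1\|$.

\begin{lemma}\label{lem:compact}
\leavevmode
\begin{enumerate}
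\item[(i)] For every element $\xi$ of a torus, $\xi^{-1}$ is a limit of positive powers of $\xi$.
\item[(ii)] For every $\epsilon>0$ there is $R\in\N$ such that each $t\in\Q_{>0}$ satisfies $\|f(qt)-1\|<\epsilon$ for some $q\in[R]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By compactness, $\xi^{e_i}$ converges for some positive integers $e_i$ with $e_{i+1}\geq e_i+2$. Then $\xi^{e_{i+1}-e_i-1}\to\xi^{-1}$.

(ii) By (i), the compact semigroup $H:=\overline{f(\N)}$ is a group, so it contains $f(t)^{-1}$ for all $t\in\Q_{>0}$. The open balls of radius $\epsilon$ around the points $f(q)$, $q\in\N$, cover $H$, and finitely many of them suffice.
\end{proof}

\section{Auxiliary results}

\subsection{A progression lemma}

It is convenient to postpone all counting by using the following notion of largeness.

\begin{definition}
A set $A\subset\N^2$ is \emph{linearly syndetic} if there is a finite family $\cT$ of injective linear maps $\Z^2\to\Z^2$ such that each $v\in\N^2$ satisfies $Tv\in A$ for some $T\in\cT$.
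\end{definition}

For an integer $r\geq a+2b$, consider the finite set of linear forms
$$\cL_r:=\{sn\}\cup\{m+\lambda n:\ r!\,\lambda\in\Z,\ |\lambda|\leq r\}.$$
Any given form $m+\lambda n$ with $\lambda\in\Q$ belongs to $\cL_r$ for all large $r$. The forms in $\cL_r$ are positive when $m>rn>0$, so we may define
$$B_r:=\Big\{(m,n)\in\N^2:\ m>rn\ \text{ and }\ \big\|f\big(L(m,n)\big)-f(m)\big\|<\tfrac1r\ \text{ for all }L\in\cL_r\Big\}\subset\Delta.$$

\begin{lemma}\label{lem:progressions}
Each set $B_r$ is linearly syndetic.
\end{lemma}

\begin{proof}
Partition $(\S^1)^d$ into finitely many cells of diameter less than $1/r$, and let $\kappa$ be their number. Take $R$ from Lemma~\ref{lem:compact}(ii) with $\epsilon=1/r$, and then $M$ from Theorem~\ref{thm:vdW} with $\ell:=r\cdot r!\cdot R$.

Given $(v_1,v_2)\in\N^2$, colour $i\in[M]$ by the cell containing $f(v_1+iv_2)$, and let $\alpha,\beta\in[M]$ be as in Theorem~\ref{thm:vdW}. Put
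$$m:=v_1+\alpha v_2,\qquad n:=q\,r!\,\beta v_2,$$
where $q\in[R]$ is chosen so that $\|f(sn/m)-1\|<1/r$, that is, $\|f(sn)-f(m)\|<1/r$. If $r!\,\lambda\in\Z$ and $|\lambda|\leq r$, then $h:=q\,r!\,\lambda$ is an integer with $|h|\leq\ell$, and
$$m+\lambda n=v_1+(\alpha+h\beta)v_2.$$
Hence $m+\lambda n$ is positive, and $f(m+\lambda n)$ lies in the same cell as $f(m)$. The case $\lambda=-r$ gives $m>rn$, so $(m,n)\in B_r$. Finally, $(m,n)$ is the image of $(v_1,v_2)$ under one of finitely many injective linear maps, indexed by $(\alpha,\beta,q)\in[M]^2\times[R]$.
\end{proof}

\subsection{A product lemma}

Let $\omega:=\sqrt{-D}$, with $D$ as in (P1). We identify $(m,n)\in\Z^2$ with $w=m+n\omega\in\Z[\omega]$, so that pairs can be multiplied. Since $P_z(w)=w\bar w$,
\begin{equation}\label{eq:norm}
P_z(uw)=P_z(u)P_z(w).
\end{equation}
Define $F:\Delta\to(\S^1)^{2d}$ by
$$F(w):=\left(f\Big(\frac{P_x(w)}{P_z(w)}\Big),\ f\Big(\frac{P_y(w)}{P_z(w)}\Big)\right).$$

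\begin{lemma}\label{lem:product}
Let $u\in\Delta$. If $r$ is large enough in terms of $u$, then every $w\in B_r$ satisfies
$$uw\in\Delta\qquad\text{and}\qquad\|F(uw)-F(u)F(w)\|<4/r.$$
\end{lemma}

\begin{proof}
Write $w=m+n\omega$, and let $L$ be a linear form with integer coefficients and $L(u)>0$. As $uw=mu+n\,u\omega$, we have
\begin{equation}\label{eq:linear}
L(uw)=L(u)\,(m+\lambda_Ln),\qquad\text{where }\ \lambda_L:=L(u\omega)/L(u)\in\Q
\end{equation}
does not depend on $w$. We apply this to the two forms defining $\Delta$ and to the four factors in (P2). Take $r$ so large that $\cL_r$ contains these four factors and all six forms $m+\lambda_Ln$, and let $w\in B_r$.

For the two forms defining $\Delta$, \eqref{eq:linear} gives $L(uw)>0$, so $uw\in\Delta$. If $L$ is one of the four factors, then $f(m+\lambda_Ln)$ and $f(L(w))$ are both within $1/r$ of $f(m)$, so \eqref{eq:linear} gives
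$$\Big\|f\Big(\frac{L(uw)}{L(u)L(w)}\Big)-1\Big\|<\frac2r.$$
Multiplying over the two factors of $P\in\{P_x,P_y\}$, we get
$$\Big\|f\Big(\frac{P(uw)}{P(u)P(w)}\Big)-1\Big\|<\frac4r.$$
Together with \eqref{eq:norm}, this proves the lemma.
\end{proof}

\section{Proof of the main result}

\subsection{Making the ratios close to \texorpdfstring{$1$}{1}}

\begin{proposition}\label{prop:ratios}
For every $\epsilon>0$, the set $W:=\{w\in\Delta:\|F(w)-1\|<\epsilon\}$ is linearly syndetic.
\end{proposition}

\begin{proof}
Multiplication by an element of $\Delta$ is an injective linear map of $\Z^2$, and $\Delta_r$ is finite. By Lemma~\ref{lem:progressions}, it is therefore enough to find $r$ such that each $w\in B_r$ satisfies $uw\in W$ for some $u\in\Delta_r$.

Suppose that there is no such $r$. Then for each $r\geq a+2b$ we can pick $w_r\in B_r$ with
\begin{equation}\label{eq:bad}
uw_r\notin W\qquad\text{for all }u\in\Delta_r.
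\end{equation}
Restrict $r$ to a subsequence along which $F(w_r)$ converges, say to $\xi$. By Lemma~\ref{lem:product}, for each fixed $u\in\Delta$ we have $uw_r\in\Delta$ for large $r$, and
\begin{equation}\label{eq:limit}
F(uw_r)\to F(u)\,\xi.
\end{equation}
The closed set $S:=\overline{F(\Delta)}$ contains $\xi$, and \eqref{eq:limit} shows that $S\xi\subset S$. So $S$ contains all positive powers of $\xi$, and by Lemma~\ref{lem:compact}(i) it contains $\xi^{-1}$. Hence some $u\in\Delta$ has $\|F(u)\xi-1\|<\epsilon$. For all large $r$ in the subsequence we have $u\in\Delta_r$ and, by \eqref{eq:limit}, $uw_r\in W$. This contradicts \eqref{eq:bad}.
\end{proof}

\subsection{Counting solutions}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $\delta:=\psi(1)/2$, and choose $\epsilon>0$ such that $\psi(\zeta)\geq\delta$ whenever $|\zeta-1|<2\epsilon$. For this $\epsilon$, take $R$ from Lemma~\ref{lem:compact}(ii) and $W$ from Proposition~\ref{prop:ratios}.

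Fix $w\in W$ and let $\Gamma:=\{k\in\N:\|f(kP_z(w))-1\|<\epsilon\}$. For $k\in\Gamma$, all three of $f(kP_x(w))$, $f(kP_y(w))$, $f(kP_z(w))$ are within $2\epsilon$ of $1$, so the product in \eqref{eq:main} is at least $\delta^{3d}$. Each $k\in\N$ has a multiple $qk\in\Gamma$ with $q\in[R]$, and therefore
$$|\Phi_K|\leq\sum_{q=1}^R|q\Phi_K\cap\Gamma|\leq R\,|\Phi_K\cap\Gamma|+o(|\Phi_K|).$$
Thus the inner $\liminf$ in \eqref{eq:main} is at least $\delta^{3d}/R$ for every $w\in W$. It is non-negative for all other $w\in\Delta$.

Let $\cT$ be a finite family witnessing that $W$ is linearly syndetic, and choose $C$ with $\|Tv\|_\infty\leq C\|v\|_\infty$ for all $T\in\cT$ and $v\in\Z^2$. Each $v\in\N^2$ with $\|v\|_\infty\leq N/C$ is sent into $W\cap\Delta_N$ by some $T\in\cT$. These maps are injective, so $\lfloor N/C\rfloor^2\leq|\cT|\cdot|W\cap\Delta_N|$. Since $|\Delta_N|\leq N^2$, the left-hand side of \eqref{eq:main} is at least $\delta^{3d}/(RC^2|\cT|)>0$.
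\end{proof}

\end{document}
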